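\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of mixing and enhanced dissipation for 2D Navier--Stokes equations advected by an Ornstein--Uhlenbeck flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Liu and Luo on finite time mixing and enhanced dissipation for the 2D vorticity equation advected by an Ornstein--Uhlenbeck flow. The mixing estimate follows from one It\^o identity and one scalar differential equation for each of finitely many Fourier modes. It has explicit exponents and stays uniform as the molecular viscosity vanishes.
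\end{abstract}

\section{Introduction}

On the torus $\T^2=\R^2/\Z^2$, consider the vorticity equation
\begin{equation}\label{NS}
\partial_t\xi+u\cdot\nabla\xi+\bm b\cdot\nabla\xi=\kappa\Delta\xi,\qquad u=K*\xi,\qquad \xi|_{t=0}=\xi_0 .
\end{equation}
Here $K*\xi=-\nabla^\perp(-\Delta)^{-1}\xi$, with $\nabla^\perp=(\partial_2,-\partial_1)$, is the Biot--Savart law and $\kappa>0$ is the molecular viscosity. The random divergence free field $\bm b$ represents the unresolved scales of the fluid. Liu and Luo \cite{LL} showed that a fast Ornstein--Uhlenbeck field with many Fourier modes acts on $\xi$ as an additional viscosity and accelerates the decay of its $L^2$-norm. We prove both of their theorems by an elementary argument.

For fields that are white in time, the additional viscosity is an It\^o--Stratonovich correction. It survives alone in the scaling limit of Galeati \cite{Gal}, which Flandoli, Galeati and Luo extended to 2D fluids \cite{FGL1} and made quantitative \cite{FGL2}. Pappalettera \cite{Pap} treated passive scalars in an Ornstein--Uhlenbeck flow by discretizing time, and \cite{LL} adapts his method to \eqref{NS}.

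A second line of work uses the perturbed test functions of Papanicolaou, Stroock and Varadhan \cite{PSV}. They were applied to fluid equations by Debussche and Pappalettera \cite{DP}, and recently by Debussche, Hug and M\'emin \cite{DHM}. Closest to our argument is the paper of Debussche and Hofmanov\'a \cite{DH} on the velocity equation, in which the correlation time and length vanish together. They obtain a law of large numbers from two correctors and a compactness argument. They then identify the 2D fluctuations by means of a hierarchy of correctors, a mild formulation and a frequency cut-off.

To define the flow, split $\Z_0^2=\Z^2\setminus\{0\}$ into two halves $\Z^2_+$ and $-\Z^2_+$. Put $e_k=\sqrt2\cos(2\pi k\cdot x)$ and $e_{-k}=\sqrt2\sin(2\pi k\cdot x)$ for $k\in\Z^2_+$, and let
\[
\bm b(t,x)=2\sqrt\nu\sum_{k\in\Z_0^2}\theta_k\,\sigma_k(x)\,\eta^{\alpha,k}(t),\qquad \sigma_k=\frac{k^\perp}{|k|}\,e_k,\qquad k^\perp=(k_2,-k_1).
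\]
The intensity $\nu$ is positive, and the sequence $\theta$ is radial and finitely supported, with $\|\theta\|_{\ell^2}=1$. The $\eta^{\alpha,k}$ are independent stationary Ornstein--Uhlenbeck processes with covariance $\frac\alpha2e^{-\alpha|t-s|}$, where $\alpha\ge1$. This is the real form of the field written with complex exponentials in \cite{LL}, with the same normalization. We compare $\xi$ with the solution of
\begin{equation}\label{limit}
\partial_t\bar\xi+\bar u\cdot\nabla\bar\xi=(\kappa+\nu)\Delta\bar\xi,\qquad \bar u=K*\bar\xi,\qquad \bar\xi|_{t=0}=\xi_0 .
\end{equation}

All vorticities have zero mean. We write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and set $\lambda_k=4\pi^2|k|^2$ and $\|g\|_{H^s}^2=\sum_k\lambda_k^s\<g,e_k\>^2$. The letter $C$ denotes absolute constants, and $D\ge1$ denotes constants that depend only on $\nu$, $\theta$ and the time horizon $T$. Both may change from line to line.

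The first result is the mixing estimate.

\begin{theorem}\label{thm1}
Let $\xi_0\in L^2$ and $T\ge1$. For every $\alpha\ge1$, the solutions of \eqref{NS} and \eqref{limit} satisfy
\begin{equation}\label{main}
\E\sup_{t\le T}\|\xi_t-\bar\xi_t\|_{H^{-1}}^2\le C\|\xi_0\|^2e^{\Lambda\|\xi_0\|^2}\Big[(1+\nu T)\|\theta\|_{\ell^\infty}+D(1+\kappa+\|\xi_0\|)^2\alpha^{-1/2}\Big],
\end{equation}
where $\Lambda=C(\nu^{-2}+T\nu^{-1})$. In particular, given $\gamma\in(0,\frac13)$ and $\vartheta>0$, set $\epsilon=\frac14$ and $\zeta=\frac12\min\{\vartheta,1\}$. Then for all $\alpha\ge\alpha_0(\nu,\theta,T)$,
\begin{equation}\label{mainLL}
\E\,\|\xi-\bar\xi\|_{C([0,T],H^{-\vartheta})}\le C_1\|\xi_0\|\exp\big(C_2\|\xi_0\|^2\big)\big(\nu^{1+\frac\gamma2}\alpha^{-\epsilon}+\nu^{\frac12}\|\theta\|_{\ell^\infty}\big)^\zeta .
\end{equation}
Here $C_2$ depends only on $\nu$ and $T$, and $C_1$ is $1+\kappa$ times a constant depending only on $\nu,\gamma,T$.
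\end{theorem}

Inequality \eqref{mainLL} is \cite[Theorem 1.1]{LL}; there too, $\theta$ is fixed before $\alpha$ is taken large. The constants in \cite{LL} blow up as $\kappa\to0$, which excludes the Euler equation. Ours do not, and the Euler case is covered by Remark \ref{Euler}. We have not tried to optimize $\zeta$; a better exponent is known for white noise \cite{FGL2}.

The second result, which is \cite[Theorem 1.2]{LL}, concerns the decay for all times.

\begin{theorem}\label{thm2}
Fix $\kappa>0$, $\lambda>0$, $p\ge1$ and $R>0$. There are parameters $\nu,\theta,\alpha$ with the following property. Whenever $\|\xi_0\|\le R$, there is a random variable $C_*$ with $\E C_*^p<\infty$ such that, $\P$-a.s.,
\[
\|\xi_t\|\le C_*e^{-\lambda t}\|\xi_0\|\qquad\text{for all }t\ge0 .
\]
\end{theorem}

Let us compare the methods. As in \cite{Pap,LL}, we study the residual $f$ left by inserting $\xi$ into \eqref{limit}. In \cite{LL}, $f$ is estimated in a H\"older space of distribution-valued paths, so that a theorem on Young convolutions can be applied. This takes a time grid tuned to $\alpha$, two lemmas on time increments, and separate bounds for ten error terms.

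Our simplification comes from the order of the steps. A deterministic lemma first bounds $\xi-\bar\xi$ by the \emph{supremum norms of finitely many Fourier coefficients} of $f$, and their number does not depend on $\alpha$. No time regularity of $f$ is then needed. Moreover, only finitely many smooth test functions occur, so a loss of derivatives costs nothing. One application of It\^o's formula, with the classical two correctors, writes each coefficient as a small martingale plus terms that share a single bound. Neither compactness nor higher correctors are needed.

The correctors are those of \cite{PSV,DP,DH}, written explicitly. The use of Bessel's inequality for the martingale, and of Duhamel's formula with Gronwall's lemma for the nonlinearity, follows \cite{Gal,FGL2}. For Theorem \ref{thm2} we interpolate between $H^{-1}$ and $H^1$, as in \cite{Pap,LL}, and iterate over unit time intervals, as in \cite{FGL2,LL}. We add a Lyapunov weight to handle the memory of the flow.

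Section 2 collects two facts about $\bm b$. Section 3 proves the deterministic lemma and states the bound on the residual, Proposition \ref{key}. The theorems are deduced in Section 4, and Proposition \ref{key} is proved in Section 5.

\section{Preparations}

Let $J$ be the finite support of $\theta$, and set
\[
V_j=2\sqrt\nu\,\theta_j\,\sigma_j\cdot\nabla\quad(j\in J),\qquad X_t=\alpha^{-1/2}\big(\eta^{\alpha,j}(t)\big)_{j\in J}.
\]
On a filtered probability space carrying an $\R^J$-valued $(\F_t)$-Brownian motion $W$, we then have
\begin{equation}\label{OU}
dX_t=-\alpha X_t\,dt+\sqrt\alpha\,dW_t,\qquad \bm b(t)\cdot\nabla=\sqrt\alpha\sum_{j\in J}X_t^jV_j ,
\end{equation}
and the stationary law of $X$ is $N(0,\frac12 I)$.

\begin{definition}
A weak solution of \eqref{NS} is an adapted process $\xi$ with weakly continuous paths in $L^2$ such that, $\P$-a.s., for all $\phi\in C^\infty(\T^2)$ and $t\ge0$,
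\begin{equation}\label{weak}
\<\xi_t,\phi\>=\<\xi_0,\phi\>+\int_0^t\big\<\xi_s,(\kappa\Delta+u_s\cdot\nabla+\bm b(s)\cdot\nabla)\phi\big\>\,ds .
\end{equation}
\end{definition}

As in \cite{LL}, we take for granted the classical well-posedness of \eqref{NS} and \eqref{limit}. Each has a unique solution, with paths in $C([0,\infty),L^2)\cap L^2_{\rm loc}([0,\infty),H^1)$, and for $s\le t$,
\begin{equation}\label{energy}
\|\xi_t\|^2+2\kappa\int_s^t\|\nabla\xi_r\|^2dr\le\|\xi_s\|^2,\qquad
\|\bar\xi_t\|^2+2\nu\int_s^t\|\nabla\bar\xi_r\|^2dr\le\|\bar\xi_s\|^2 .
\end{equation}

We shall later restart the system at integer times. For this reason, the lemmas and propositions below assume only that $X_0$ and $\xi_0$ are $\F_0$-measurable, that $X_0$ has all moments, and that $\|\xi_0\|$ is bounded. Stationarity is not assumed. We write $\E_0=\E[\,\cdot\,|\,\F_0]$.

\begin{lemma}\label{space}
We have $\frac12\sum_jV_j^2=\nu\Delta$. Moreover, for $g\in L^2$ and $k\in\Z^2_0$,
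\[
\sum_j\<g,V_je_k\>^2\le8\nu\lambda_k\|\theta\|_{\ell^\infty}^2\|g\|^2 .
\]
\end{lemma}

\begin{proof}
Since $j^\perp\cdot\nabla e_j=0$ and $e_j^2+e_{-j}^2=2$,
\[
\sum_jV_j^2=4\nu\sum_j\theta_j^2e_j^2\,\frac{(j^\perp\cdot\nabla)^2}{|j|^2}=4\nu\sum_j\theta_j^2\,\frac{(j^\perp\cdot\nabla)^2}{|j|^2}.
\]
The rotation $j\mapsto j^\perp$ preserves $\theta$, and $(j\cdot\nabla)^2+(j^\perp\cdot\nabla)^2=|j|^2\Delta$. Hence the sum equals $2\nu\Delta$. Next, $\<g,V_je_k\>=2\sqrt\nu\,\theta_j\<g\nabla e_k,\sigma_j\>$ and $|\nabla e_k|^2\le2\lambda_k$. The second claim is therefore Bessel's inequality for the orthonormal family $(\sigma_j)$.
\end{proof}

\begin{lemma}\label{moments}
For $\alpha,T\ge1$,
\[
\E_0|X_1|^6\le D\big(1+e^{-6\alpha}|X_0|^6\big),\qquad \E_0\sup_{t\le T}|X_t|^6\le D\big(\alpha^{1/2}+|X_0|^6\big).
\]
\end{lemma}

\begin{proof}
Write $X_t=e^{-\alpha t}X_0+Y_t$, where $Y_t=\sqrt\alpha\int_0^te^{-\alpha(t-s)}dW_s$. The process $Y$ is independent of $\F_0$, and $Y_t$ is a centered Gaussian vector with covariance at most $\frac12I$. This gives the first bound.

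For the second we use a standard covering argument (compare \cite[Section 3]{DHM}). On $I_i=[i/\alpha,(i+1)/\alpha]$, the martingale $e^{\alpha t-i}Y_t$ dominates $Y_t$ in norm and ends at $eY_{(i+1)/\alpha}$. By Doob's inequality, $\E\sup_{I_i}|Y|^{12}\le D$. At most $2\alpha T$ of these intervals cover $[0,T]$, so $\E\sup_{t\le T}|Y_t|^{12}\le D\alpha$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Useful estimates}

The Fourier coefficients of the residual are
\begin{equation}\label{residual}
f_t^k=\<\xi_t-\xi_0,e_k\>-\int_0^t\big\<\xi_s,\big((\kappa+\nu)\Delta+u_s\cdot\nabla\big)e_k\big\>\,ds,\qquad k\in\Z_0^2 .
\end{equation}
They would all vanish if $\xi$ solved \eqref{limit}. The next lemma, which holds path by path, shows that it suffices to control finitely many of them.

\begin{lemma}\label{stability}
With $\Lambda=C(\nu^{-2}+T\nu^{-1})$, we have for every $N\ge1$
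\[
\sup_{t\le T}\|\xi_t-\bar\xi_t\|_{H^{-1}}^2\le e^{\Lambda\|\xi_0\|^2}S,\qquad
S:=\frac{\|\xi_0\|^2}{N^2}+8\sum_{|k|\le N}\frac1{\lambda_k}\sup_{t\le T}|f_t^k|^2 .
\]
\end{lemma}

\begin{proof}
Let $w=\xi-\bar\xi$ and $g=\dv(\bar u\bar\xi-u\xi)$, with Fourier coefficients $w^k$ and $g^k$. Put $m=(\kappa+\nu)\lambda_k$. Subtracting the weak form of \eqref{limit} from \eqref{residual} gives
\[
(w^k-f^k)'=-m(w^k-f^k)+g^k-mf^k,\qquad w_0^k=f^k_0=0 .
\]
Thus $w_t^k=f_t^k+\int_0^te^{-m(t-s)}(g_s^k-mf_s^k)\,ds$, and the Cauchy--Schwarz inequality yields
\[
|w_t^k|^2\le8\sup_{s\le T}|f_s^k|^2+\frac1{\nu\lambda_k}\int_0^t|g_s^k|^2ds .
\]
Divide by $\lambda_k$ and sum over $|k|\le N$. Since $\|w_t\|\le2\|\xi_0\|$, the modes $|k|>N$ contribute at most $\|\xi_0\|^2/N^2$ to $\|w_t\|^2_{H^{-1}}$. Therefore
\begin{equation}\label{preGronwall}
\|w_t\|_{H^{-1}}^2\le S+\frac1\nu\int_0^t\|g_s\|_{H^{-2}}^2ds .
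\end{equation}

To estimate $g$, recall the identity $\dv(u\xi)=\nabla^\perp\cdot\dv(u\otimes u)$, and put $v=u-\bar u$. Then $\|v\|=\|w\|_{H^{-1}}$ and $\|\nabla v\|=\|w\|\le2\|\xi_0\|$. By the embedding $H^2\subset L^\infty$ and Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le C\|v\|\,\|\nabla v\|$,
\[
\|g\|_{H^{-2}}\le\|u\otimes u-\bar u\otimes\bar u\|\le2\|\bar u\|_{L^\infty}\|v\|+\|v\|_{L^4}^2\le C\big(\|\nabla\bar\xi\|+\|\xi_0\|\big)\|w\|_{H^{-1}} .
\]
Insert this into \eqref{preGronwall}. Since $\int_0^T\|\nabla\bar\xi_s\|^2ds\le\|\xi_0\|^2/(2\nu)$, Gronwall's lemma gives the claim.
\end{proof}

The probabilistic input is the following bound for one fixed mode, proved in Section 5.

\begin{proposition}\label{key}
For each $k\in\Z_0^2$ there is a constant $D_k$, depending only on $k,\nu,\theta,T$, such that for all $\alpha\ge1$,
\[
\E_0\sup_{t\le T}|f_t^k|^2\le\|\xi_0\|^2\Big[64\nu T\lambda_k\|\theta\|_{\ell^\infty}^2+D_k(1+\kappa+\|\xi_0\|)^2\alpha^{-1/2}\big(1+|X_0|^6\big)\Big].
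\]
\end{proposition}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm1}}

We begin with a conditional version, which serves for both theorems.

\begin{proposition}\label{cond}
For all $\alpha,T\ge1$,
\begin{multline*}
\E_0\sup_{t\le T}\|\xi_t-\bar\xi_t\|_{H^{-1}}^2\\
\le C\|\xi_0\|^2e^{\Lambda\|\xi_0\|^2}\Big[(1+\nu T)\|\theta\|_{\ell^\infty}+D(1+\kappa+\|\xi_0\|)^2\alpha^{-1/2}\big(1+|X_0|^6\big)\Big].
\end{multline*}
\end{proposition}

\begin{proof}
Take $N=\|\theta\|_{\ell^\infty}^{-1/2}\ge1$ in Lemma \ref{stability}, and apply Proposition \ref{key} to the modes $|k|\le N$. There are at most $8N^2$ of them, and $N^{-2}=N^2\|\theta\|_{\ell^\infty}^2=\|\theta\|_{\ell^\infty}$. As $N$ depends only on $\theta$, the sum $\sum_{|k|\le N}D_k$ is a constant of type $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In the stationary case $\E|X_0|^6\le D$, so \eqref{main} follows by taking expectations in Proposition \ref{cond}.

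Let $\alpha_0=D^4$, with $D$ as in \eqref{main}, so that $D\alpha^{-1/2}\le\alpha^{-1/4}$ for $\alpha\ge\alpha_0$. Note also that $(1+\kappa+\|\xi_0\|)^2\le2(1+\kappa)^2e^{\|\xi_0\|^2}$. Hence the right-hand side of \eqref{main} is at most $B^2\delta$, where
\[
B=C_1\|\xi_0\|e^{C_2\|\xi_0\|^2},\qquad \delta=\nu^{1+\frac\gamma2}\alpha^{-\frac14}+\nu^{\frac12}\|\theta\|_{\ell^\infty},\qquad C_2=\tfrac12(\Lambda+1),
\]
and $C_1\ge2$ has the stated form. Let $s=\min\{\vartheta,1\}$. Since $\|\xi_t-\bar\xi_t\|\le2\|\xi_0\|\le B$, interpolation gives
\[
\|\xi_t-\bar\xi_t\|_{H^{-\vartheta}}\le B^{1-s}\|\xi_t-\bar\xi_t\|_{H^{-1}}^s .
\]
By Jensen's inequality, the expected supremum is at most $B\delta^{s/2}$. This is \eqref{mainLL}.
\end{proof}

\begin{remark}\label{Euler}
The proof, including Section 5, uses only \eqref{weak}, adaptedness and the bound $\|\xi_t\|\le\|\xi_0\|$. Theorem \ref{thm1} therefore holds also for $\kappa=0$, for every weak solution that obeys this bound.
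\end{remark}

\subsection{Proof of Theorem \ref{thm2}}

In \cite[Lemma 4.5]{LL}, the mixing estimate is restarted at time $n$ by appealing to stationarity. Given $\F_n$, however, the flow starts from the value $X_n$, which is correlated with $\xi_n$. The weight in Step 2 takes this into account.

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $p\ge4$ and $\xi_0\ne0$. Put $q=\frac12e^{-p\lambda}$.

\emph{Step 1.} Let $\bar\xi^n$ solve the equation in \eqref{limit} on $[n,n+1]$ with $\bar\xi^n_n=\xi_n$. By \eqref{energy}, the function $t\mapsto\|\xi_t\|$ is nonincreasing, and $\int_n^{n+1}\|\bar\xi^n_t\|_{H^{-1}}^2dt\le\|\xi_n\|^2/(2\nu)$. Using $\|\xi\|^2\le\|\nabla\xi\|\,\|\xi\|_{H^{-1}}$ and \eqref{energy} again, we get
\begin{align*}
\|\xi_{n+1}\|^4&\le\Big(\int_n^{n+1}\|\xi_t\|^2dt\Big)^2\le\int_n^{n+1}\|\nabla\xi_t\|^2dt\int_n^{n+1}\|\xi_t\|_{H^{-1}}^2dt\\
&\le\frac{\|\xi_n\|^2}\kappa\Big(\frac{\|\xi_n\|^2}{2\nu}+\sup_{t\in[n,n+1]}\|\xi_t-\bar\xi^n_t\|_{H^{-1}}^2\Big).
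\end{align*}
The shifted system $(\xi_{n+t},X_{n+t},W_{n+t}-W_n,\F_{n+t})_{t\ge0}$ satisfies the assumptions of Section 2, and $\|\xi_n\|\le R$. Proposition \ref{cond} with $T=1$ gives
\[
\E\big[\|\xi_{n+1}\|^4\,\big|\,\F_n\big]\le\|\xi_n\|^4\Big[\frac1{2\kappa\nu}+\frac C\kappa e^{\Lambda R^2}(1+\nu)\|\theta\|_{\ell^\infty}+D'\alpha^{-1/2}\big(1+|X_n|^6\big)\Big],
\]
where $D'$ depends only on $\kappa,R,\nu,\theta$. Fix $\nu$ so that the first term in the bracket is at most $q/4$. Then fix $\theta$ so that the second is at most $q/4$; for instance, take $\theta$ constant on a large punctured disc and zero elsewhere.

\emph{Step 2.} Define $U_n=\|\xi_n\|^4(1+\alpha^{-1/4}|X_n|^6)$. Since $\|\xi_{n+1}\|\le\|\xi_n\|$ and $e^{-6\alpha}\le\alpha^{-1/4}$, Step 1 and the first bound of Lemma \ref{moments} give
\begin{align*}
\E[U_{n+1}\,|\,\F_n]&\le\|\xi_n\|^4\Big[\frac q2+D'\alpha^{-1/2}\big(1+|X_n|^6\big)+D\alpha^{-1/4}\big(1+e^{-6\alpha}|X_n|^6\big)\Big]\\
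&\le\Big(\frac q2+(D+D')\alpha^{-1/4}\Big)U_n .
\end{align*}
Fix $\alpha$ so that $(D+D')\alpha^{-1/4}\le q/2$. By induction,
\[
\E\|\xi_n\|^4\le\E U_n\le q^n\,\E U_0\le q^n\|\xi_0\|^4\big(1+\E|X_0|^6\big).
\]

\emph{Step 3.} Let $C_*=\sup_{n\ge0}e^{\lambda(n+1)}\|\xi_n\|/\|\xi_0\|$. Monotonicity of the norm gives $\|\xi_t\|\le C_*e^{-\lambda t}\|\xi_0\|$ for all $t\ge0$. Finally, since $\|\xi_n\|\le\|\xi_0\|$ and $p\ge4$,
\[
\E C_*^p\le\sum_{n\ge0}e^{p\lambda(n+1)}\frac{\E\|\xi_n\|^4}{\|\xi_0\|^4}\le2e^{p\lambda}\big(1+\E|X_0|^6\big)<\infty .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{key}}

Fix $k$ and write $\phi=e_k$. The constant $D_k$ may change from line to line.

\subsection{Decomposition}

Introduce the operators
\[
A_t=\alpha^{-1/2}\sum_jX_t^jV_j,\qquad L_t=\kappa\Delta+u_t\cdot\nabla .
\]
By \eqref{OU}, we have $\bm b\cdot\nabla=\alpha A$ and $dA=-\alpha A\,dt+\sum_jV_j\,dW^j$. We replace $\phi$ by the perturbed test function
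\[
\phi+\chi_t,\qquad \chi_t=A_t\phi+\tfrac12A_t^2\phi .
\]
Put $h^j=\frac12(V_jA+AV_j)\phi$. It\^o's formula and Lemma \ref{space} give
\begin{equation}\label{dchi}
d\chi=\big(\nu\Delta\phi-\alpha A\phi-\alpha A^2\phi\big)\,dt+\sum_j(V_j\phi+h^j)\,dW^j .
\end{equation}

Now $\phi+\chi_t$ is a finite combination of fixed smooth functions $\varphi$, with coefficients polynomial in $X_t$. By \eqref{weak}, each $\<\xi_t,\varphi\>$ is absolutely continuous, with derivative $\<\xi_t,(L_t+\alpha A_t)\varphi\>$. The scalar product rule therefore applies, with no covariation term. The transport term contributes
\[
\alpha A(\phi+\chi)=\alpha A\phi+\alpha A^2\phi+\tfrac\alpha2A^3\phi ,
\]
and its first two terms cancel the last two drift terms in \eqref{dchi}. What remains is
\[
d\<\xi,\phi+\chi\>=\big\<\xi,\,L(\phi+\chi)+\nu\Delta\phi+\tfrac\alpha2A^3\phi\big\>\,dt+\sum_j\<\xi,V_j\phi+h^j\>\,dW^j .
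\]
Comparing with \eqref{residual}, we obtain $f^k=M+\widetilde M+r$, where
\begin{gather*}
M_t=\sum_j\int_0^t\<\xi_s,V_j\phi\>\,dW_s^j,\qquad \widetilde M_t=\sum_j\int_0^t\<\xi_s,h_s^j\>\,dW_s^j,\\
r_t=\<\xi_0,\chi_0\>-\<\xi_t,\chi_t\>+\int_0^t\big\<\xi_s,\,L_s\chi_s+\tfrac\alpha2A_s^3\phi\big\>\,ds .
\end{gather*}

\subsection{The terms $M$, $\widetilde M$ and $r$}

Doob's inequality and the It\^o isometry hold conditionally on $\F_0$. Together with Lemma \ref{space} and $\|\xi_s\|\le\|\xi_0\|$, they give
\begin{equation}\label{M}
\E_0\sup_{t\le T}M_t^2\le32\nu T\lambda_k\|\theta\|_{\ell^\infty}^2\|\xi_0\|^2 .
\end{equation}

The other two terms are controlled by the random variable $Z=\alpha^{-1/2}(1+\sup_{t\le T}|X_t|)^3$. Each factor $A$ brings $\alpha^{-1/2}$ and one power of $X$. The finitely many smooth functions $V_{j_1}\cdots V_{j_n}\phi$ with $n\le3$ depend only on $k,\nu,\theta$. Hence, for $t\le T$ and $\alpha\ge1$,
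\[
\|\chi_t\|_{C^2}+\alpha\|A_t^3\phi\|+\sum_j\|h_t^j\|\le D_kZ .
\]
Also $\|L_t\chi_t\|\le C(\kappa+\|\xi_0\|)\|\chi_t\|_{C^2}$, because $\|u_t\|\le\|\xi_0\|$. It follows, using Doob's inequality for $\widetilde M$, that
\begin{equation}\label{rest}
\E_0\sup_{t\le T}\big(\widetilde M_t+r_t\big)^2\le D_k\|\xi_0\|^2(1+\kappa+\|\xi_0\|)^2\,\E_0Z^2 .
\end{equation}
By Lemma \ref{moments},
\[
\E_0Z^2\le D\alpha^{-1}\big(\alpha^{1/2}+|X_0|^6\big)\le D\alpha^{-1/2}\big(1+|X_0|^6\big).
\]
Since $|f^k|^2\le2M^2+2(\widetilde M+r)^2$, Proposition \ref{key} follows from \eqref{M} and \eqref{rest}. \qed

\begin{thebibliography}{9}

\bibitem{DH} A. Debussche, M. Hofmanov\'a, Fluctuation dynamics in randomly advected Navier--Stokes equations below critical scaling. arXiv:2607.16132 (2026).

\bibitem{DHM} A. Debussche, B. Hug, \'E. M\'emin, From random advection to transport noise and the LU framework for the Navier--Stokes equations. arXiv:2611.05050 (2026).

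\bibitem{DP} A. Debussche, U. Pappalettera, Second order perturbation theory of two-scale systems in fluid dynamics. arXiv:2206.07775 (2022).

\bibitem{FGL1} F. Flandoli, L. Galeati, D. Luo, Scaling limit of stochastic 2D Euler equations with transport noises to the deterministic Navier--Stokes equations. arXiv:1905.12352 (2019).

\bibitem{FGL2} F. Flandoli, L. Galeati, D. Luo, Quantitative convergence rates for scaling limit of SPDEs with transport noise. arXiv:2104.01740 (2021).

\bibitem{Gal} L. Galeati, On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{8} (2020), 833--868.

\bibitem{LL} C. Liu, D. Luo, Finite time mixing and enhanced dissipation for 2D Navier--Stokes equations by Ornstein--Uhlenbeck flow. arXiv:2307.01493 (2023).

\bibitem{PSV} G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan, Martingale approach to some limit theorems. In: \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, Durham, 1977.

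\bibitem{Pap} U. Pappalettera, Quantitative mixing and dissipation enhancement property of Ornstein--Uhlenbeck flow. arXiv:2104.03732 (2021).

\end{thebibliography}

\end{document}
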